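\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\RP}{\mathrm{RP}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\title{On the dimension of distal factors of flows on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
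We ask whether a minimal distal factor of a flow on a compact manifold $K$ must be a manifold of dimension at most $\dim K$. We prove this, for every acting group, if the factor is a tower of compact abelian group extensions. In particular, the maximal pro-nilfactor of a minimal homeomorphism of a connected compact $n$-manifold is a nilsystem of dimension at most $n$. In general the answer is negative: we construct a minimal action of a countable abelian group by diffeomorphisms of $\T^{18}$ whose maximal distal factor is infinite-dimensional.
\end{abstract}

\subjclass[2020]{37B05, 37C85, 55M10}

\maketitle

The structure theory of minimal flows describes a flow through a hierarchy of factors, from the maximal equicontinuous factor through the pro-nilfactors to the maximal distal factor. If the phase space is a manifold, one would like to know that this hierarchy is finite and consists of manifolds of no larger dimension. For flows that are themselves distal, the question was studied by Rees \cite{Rees} and by Ihrig and McMahon \cite{IM}. In particular, passing to a factor of a distal minimal flow never raises the dimension \cite[Theorem 1.1]{Rees}. Without distality, Hauser and J\"ager \cite{HJ} determined the minimal maximal equicontinuous factors of homeomorphisms of $\T^2$, and Edeko extended their result as follows.

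\begin{theorem*}[\cite{Edeko}]
Let an abelian group act on a connected, locally path-connected compact metric space $K$ with finite first Betti number $b_1(K)$, and suppose that all invariant continuous functions are constant. Then every equicontinuous factor is a minimal rotation flow on a torus of dimension at most $b_1(K)$.
\end{theorem*}

Both proofs rest on the fact that the fibers over the maximal equicontinuous factor are connected. At the end of \cite{Edeko}, the dimension of $K$ is considered as a further constraint on factors, and it is pointed out that connectedness of fibers cannot provide such a bound. We address this problem for distal factors of arbitrary height. The answer depends on the groups that occur in the Furstenberg tower. For abelian groups, the dimension inequality always holds.

\begin{theoremA}
Let a group $G$ act on a connected compact Euclidean neighborhood retract $K$. Let $(Z,G)$ be a minimal factor that is obtained from the one-point flow by a possibly transfinite tower of compact abelian group extensions. Then the tower has only finitely many nontrivial steps, and $Z$ is a closed manifold with $\dim Z\le\dim K$.

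If $(K,\phi)$ is a minimal homeomorphism, its maximal pro-nilfactor of infinite order is a nilsystem of dimension at most $\dim K$.
\end{theoremA}

Consequently, the regionally proximal relations $\RP^{[d]}$ of Host, Kra and Maass \cite{HKM} coincide for all $d\ge\dim K$. Our main result shows that a single nonabelian extension suffices to destroy every bound, even though the acting group is abelian.

\begin{theoremB}
Let $H$ be a finite or countable product of compact, connected, simply connected Lie groups. There is a free minimal action of $\Z[\frac12]/\Z$ on $\T^{18}$ by $C^\infty$-diffeomorphisms which has a distal factor on $\T^{18}\times H$, namely an $H$-extension of a rotation flow on $\T^{18}$.
\end{theoremB}

For $H=\prod_n\mathrm{SU}(n)$, Rees' inequality shows that the maximal distal factor of this flow is infinite-dimensional. Together, the two theorems identify the compact connected Lie groups that can be fitted on top of a rotation factor of full dimension: they are exactly the semisimple ones (Corollary \ref{cor:dichotomy}). We do not know whether Theorem B has an analogue for a single homeomorphism, see Remark \ref{rem:open}.

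Theorem A is proved in Section \ref{sec:towers}. We combine a two-sided finiteness criterion in the style of Bieri and Strebel \cite{BS} and a duality in the style of Milnor \cite{Milnor} with the semicontinuity argument familiar from the Gottschalk--Hedlund theorem \cite{GH}. Theorem B is proved in Section \ref{sec:distal} by successive conjugations, as in the method of Anosov and Katok \cite{AK}. The conjugacies are modeled on a sequence of contractible four-dimensional complexes over $H$, each of which contains an approximate translate of the next through every one of its points. These complexes are built in Section \ref{sec:cores}, and Section \ref{sec:balls} provides the means to implant them in a torus. The use of dual skeleta there is borrowed from the theory of dimension-raising maps, see \cite{Walsh,Bestvina}.

\medskip
\textbf{Notation and Terminology.} A \emph{flow} $(K,G)$ is an action of a discrete group $G$ by homeomorphisms of a compact metric space $K$. A \emph{factor map} is a continuous equivariant surjection. It is an \emph{$H$-extension} if it is the quotient map of a free continuous action of the compact group $H$ that commutes with $G$. In a transfinite tower, inverse limits are taken at limit ordinals. We refer to \cite{Auslander} for distal flows and to \cite{HK} for nilsystems. We abbreviate Euclidean neighborhood retract by ENR; compact manifolds and finite simplicial complexes are ENRs. Maps are continuous, polyhedra are compact, and simply connected spaces are nonempty and path-connected.

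\section{Circle towers and finite generation}\label{sec:towers}

A factor map is a \emph{circle extension} if it is a locally trivial oriented circle bundle and $G$ preserves the orientation of the fibers. A \emph{circle tower} is a flow $Z$ with factor maps
\[
Z=Z_N\to Z_{N-1}\to\dots\to Z_0=\{\mathrm{pt}\},
\]
each of which is a finite covering or a circle extension. Such a flow need not be distal.

Throughout this section, $\pi\colon(K,G)\to(Z,G)$ is a factor map from a flow on a connected ENR onto a minimal circle tower. Each $Z_i$ is a closed aspherical manifold with polycyclic fundamental group, and we fix a smooth structure and a Riemannian metric on it. Let $E_i\cong\R^{\dim Z_i}$ be its universal cover. The lifted map $E_{i+1}\to E_i$ is a homeomorphism in the case of a covering. In the case of a circle extension it can be identified with the projection $E_i\times\R\to E_i$.

Let $\Gamma=\pi_1(Z)$, let $X=K\times_ZE_N$ be the induced $\Gamma$-cover of $K$, and let $p_i\colon X\to E_i$ be the natural map. The group $\hat G$ of pairs $(g,\tilde g)$, where $\tilde g$ is a lift of $g\in G$ to $E_N$, contains $\Gamma$ and acts compatibly on $X$ and on all $E_i$. Since $Z$ is minimal, its orbits in $E_i$ are dense. The kernel $\Gamma_i$ of the action of $\Gamma$ on $E_i$ is normal in $\hat G$, and $\Gamma/\Gamma_i$ acts freely, properly and cocompactly on $E_i$. Hence the $p_i$-preimage of a compact set has the form $\Gamma_iA$ with $A$ compact. We use singular homology with rational coefficients and put
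\[
V=H_*(X).
\]
Group algebras of polycyclic groups, and skew polynomial rings over them, are Noetherian \cite[Chapter 1]{McR}.

\begin{lemma}\label{lem:enr}
Let $\Lambda\le\Gamma$, let $A\subset X$ be compact, and let $O\supset A$ be open and $\Lambda$-invariant. The inclusion $\Lambda A\to O$ factors equivariantly through a free $\Lambda$-complex with finitely many orbits of cells. In particular, its image in homology is a finitely generated $\Q\Lambda$-module.
\end{lemma}

\begin{proof}
The ENR $O/\Lambda$ is a retract of an open subset of some Euclidean space. This open set contains a polyhedron that contains the image of $A$. Pull the covering $O\to O/\Lambda$ back to this polyhedron.
\end{proof}

In particular, $V$ is finitely generated over $\Q\Gamma_0=\Q\Gamma$. We will show that it is finitely generated over every $\Q\Gamma_i$. This property has the following geometric consequence.

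\begin{lemma}\label{lem:slices}
Suppose that $V$ is finitely generated over $\Q\Gamma_i$. For every $v\in H_q(X)$ and every compact $B\subset E_i$, there is a compact $A\subset X$ such that $v$ is represented in $A\cap p_i^{-1}(U)$ for every open set $U$ meeting $B$. Moreover, $\dim Z_i\le\dim K$.
\end{lemma}

\begin{proof}
Write $E=E_i$, $p=p_i$ and $m=\dim E$, and let $X(y,r)$ be the preimage of the open $r$-ball around $y\in E$. We claim that for every $r$ there is an $r'$ such that
\begin{equation}\label{eq:zero}
H_*(X,X(y,r))\to H_*(X,X(y,r'))\quad\text{is zero for all }y\in E.
\end{equation}
By cocompactness it suffices to consider one $y$ and large $r$. Then $H_*(X(y,r))\to V$ is onto, so the relative homology is the kernel of this map, shifted by one degree. By Lemma \ref{lem:enr}, the image of this kernel in $H_*(X(y,r+1))$ is finitely generated over $\Q\Gamma_i$. It therefore vanishes in some $H_*(X(y,r'))$, which proves the claim.

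Let $z$ be a cycle representing $v$. Let $L\supset B$ be a closed topological $m$-ball in $E$, triangulated with simplices of diameter at most $1$, and let $\epsilon$ be the augmentation of its chain complex. We construct a chain map $S\colon C_j(L)\to C_{q+j}(X)$ and a chain homotopy $D$ with
\[
\partial D+D\partial=S-\epsilon(\cdot)z
\]
by induction on $j$. For a $j$-simplex $\sigma$, the chain $D\partial\sigma+\epsilon(\sigma)z$ has boundary $S\partial\sigma$. By \eqref{eq:zero} it can be written as $S\sigma-\partial D\sigma$, where $S\sigma$ lies over the $r_j$-neighborhood of $\sigma$. The constants $r_j$ do not depend on $\sigma$ or $L$. Put $\xi=S[L]$, where $[L]$ is the fundamental chain.

Let $y\in B$ and let $\theta\in H^m(E,E\setminus\{y\})$ be the orientation class. If $\partial L$ is far enough from $B$, then $\xi$ is a cycle of $(X,X\setminus p^{-1}(y))$ and
\begin{equation}\label{eq:cap}
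p^*\theta\frown\xi=\pm v.
\end{equation}
To see this, apply $S\times\id$ to the Alexander--Whitney diagonal of $[L]$. This gives a chain $\Sigma$ in $X\times E$ which projects to $\xi$, up to degenerate simplices. By means of $D$, it is homologous to $z\times[L]$ modulo $X\times\partial L$. Hence $\pr_{1*}(\pr_2^*\theta\frown\Sigma)=\pm v$. On the support of $\Sigma$, the distance between $p\circ\pr_1$ and $\pr_2$ is bounded independently of $L$. As $E$ is the universal cover of a closed aspherical manifold, these maps are homotopic through tracks of bounded diameter. For $\partial L$ far from $B$, the tracks starting on $\partial\Sigma$ miss $y$, and \eqref{eq:cap} follows by naturality.

Let $A$ be the support of $\xi$. After subdividing $\xi$, the left-hand side of \eqref{eq:cap} is represented in $A\cap p^{-1}(U)$ for any given neighborhood $U$ of $y$. Finally, if $v$ is the class of a point, \eqref{eq:cap} shows that $H^m(X,X\setminus p^{-1}(y))\neq0$. Singular and \v{C}ech cohomology agree for this pair of ENRs, so $m\le\dim X=\dim K$.
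\end{proof}

\begin{theorem}\label{thm:tower}
Let $(Z,G)$ be a minimal circle tower which is a factor of a flow on a connected ENR $K$. Then $\dim Z\le\dim K$, and $H_*(X)$ is finite-dimensional. In particular, the image of $\pi_1(K)$ has finite index in $\pi_1(Z)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:slices}, and since $\Gamma_N$ is trivial, it suffices to show that finite generation of $V$ over $\Q\Gamma_i$ implies finite generation over $R=\Q\Gamma_{i+1}$. For a covering the two groups are equal, so let $E_{i+1}=E_i\times\R$. Then $\Gamma_i/\Gamma_{i+1}$ is infinite cyclic. Let $t\in\Gamma_i$ represent the generator that moves points upwards, put $\Gamma^+=\bigcup_{n\ge0}t^n\Gamma_{i+1}$, and let $R[t]=\Q\Gamma^+$. Conjugation by $\hat G$ preserves $R$ and $R[t]$.

Let $W$ be the $R$-span of finitely many homogeneous generators of $V$, and put $L_0=R[t]W$. We claim that $tL_0=L_0$. Suppose not.

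Call an $R[t]$-submodule $L\subset V$ a \emph{lattice} if $t^nL_0\subset L\subset t^{-n}L_0$ for some $n$. Equivalently, $L$ is finitely generated and generates $V$ over $\Q\Gamma_i$. Thus $\hat G$ permutes the lattices. Let $\alpha$ be the Krull dimension of the nonzero Noetherian $R$-module $L_0/tL_0$. For a Noetherian $R$-module $M$ of Krull dimension at most $\alpha$, let $\ell(M)$ be the largest number of factors of Krull dimension $\alpha$ in a chain of submodules. This number is finite and additive in short exact sequences \cite[Chapter 6]{McR}, and it depends only on the ordered set of submodules. It is defined on quotients of nested lattices, and we set
\[
\ind(L)=\ell(L/L')-\ell(L_0/L'),
\]
where $L'$ is any lattice contained in $L\cap L_0$. Then
\[
\ind(gL)=\ind(L)+\ind(gL_0)\quad(g\in\hat G),\qquad \ind(tL_0)<0.
\]

For a nonempty bounded open set $O\subset E_i\times\R$, let $O^+$ be the union of the upward rays starting in $O$. Let $L(O)$ be the image of $H_*(p_{i+1}^{-1}(O^+))$ in $V$. This is an $R[t]$-module, and $L(gO)=gL(O)$ for $g\in\hat G$. We show that it is a lattice.

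First, $p_{i+1}^{-1}(O^+)\subset\Gamma^+A$ for a compact set $A$. Apply Lemma \ref{lem:enr} with $\Lambda=\Gamma_i$, and let $P_0$ be a finite subcomplex containing the image of $A$. Then $L(O)$ lies in the image of the Noetherian $R[t]$-module $H_*(\Gamma^+P_0)$, so it is finitely generated. Second, fix a bounded open set $\Omega\subset E_{i+1}$ and apply Lemma \ref{lem:slices} to the generators of $W$, with $B$ the projection of $\overline\Omega$. A power $t^n$ moves the resulting compact set to a height above all of $\Omega$. Hence
\begin{equation}\label{eq:lower}
t^nL_0\subset L(O)\quad\text{for all nonempty open }O\subset\Omega.
\end{equation}

For $e\in E_{i+1}$, define $I(e)=\min_{O\ni e}\ind L(O)$. This function is integer-valued and upper semicontinuous, and it is locally bounded below by \eqref{eq:lower}. It is therefore constant near any point at which it attains its minimum over a bounded open set. Since $I(ge)=I(e)+\ind(gL_0)$, the nonempty open set on which $I$ is locally constant is $\hat G$-invariant. By minimality it is all of $E_{i+1}$. So $I$ is constant, which contradicts $I(te)<I(e)$.

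Thus $tL_0=L_0$, that is, $V=R[t]W$. Reversing the orientation gives $V=R[t^{-1}]W$. Choose $n$ with $t^{-1}W\subset\sum_{j=0}^nt^jW$ and $tW\subset\sum_{j=0}^nt^{-j}W$. Then $\sum_{j=0}^nt^jW$ is invariant under $t$ and $t^{-1}$, so it equals $V$. Hence $V$ is finitely generated over $R$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Consider an infinite sequence $Z^{(1)}\leftarrow Z^{(2)}\leftarrow\cdots$ of factors of $K$ which are minimal circle towers and in which all maps are fiber bundles. By Theorem \ref{thm:tower} the dimensions stabilize, so the maps are eventually finite coverings of connected manifolds. Each nontrivial covering lowers the finite index of the image of $\pi_1(K)$. Hence almost all of the maps are isomorphisms.

An extension by a compact abelian Lie group is a principal bundle, and it is a composition of a finite covering and circle extensions. An extension by any other compact abelian group gives, through the Lie quotients of that group, an infinite sequence of nontrivial Lie group extensions. By induction and the first paragraph, the first nontrivial steps of the given tower are all Lie group extensions, and there cannot be infinitely many of them. So $Z$ is a circle tower, and Theorem \ref{thm:tower} applies.

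For a minimal homeomorphism, the maximal pro-nilfactor $K/\bigcap_d\RP^{[d]}$ is the inverse limit of a sequence of minimal nilsystems \cite{HKM,SY,DDMSY}. A nilsystem is a finite tower of compact abelian Lie group extensions. Factor maps between minimal nilsystems are algebraic and, in particular, fiber bundles \cite[Chapters 10, 11 and 13]{HK}. By the first paragraph the sequence is eventually constant.
\end{proof}

\begin{corollary}
For a minimal homeomorphism of a connected compact ENR of dimension $n\ge1$, we have $\RP^{[d]}=\RP^{[n]}$ for all $d\ge n$.
\end{corollary}

\begin{proof}
Represent the maximal pro-nilfactor by a nilpotent Lie group that is generated by its identity component and the translating element. This group has dimension at most $n$. The terms of its lower central series are connected from the second one on \cite[Chapters 10 and 11]{HK}. If the factor is nontrivial, so is its Kronecker factor, and the dimensions of these terms decrease strictly until they reach zero. So the nilsystem has step at most $n$.
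\end{proof}

\section{Contractible complexes over simply connected groups}\label{sec:cores}

We turn to Theorem B. This section is the only place where the topology of $H$ is used.

\begin{definition}
Let $W$ be a finite simplicial complex. A \emph{core over $W$} is a contractible polyhedron $A$ of dimension at most $4$, covered by subpolyhedra $A_v$ indexed by the vertices of $W$, such that the sets $A_\tau=\bigcap_{v\in\tau}A_v$ have the following properties. If $\tau$ is not a simplex, $A_\tau$ is empty. If $\tau$ is a simplex, $A_\tau$ is simply connected, and $\pi_2(A_\tau)\to\pi_2(A_{\tau'})$ is onto for every face $\tau'$ of $\tau$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $A$ be a core over $W$, let $W'$ be a $2$-connected finite simplicial complex, and let $\lambda_1,\dots,\lambda_N\colon W'\to W$ be simplicial maps. There are a core $A'$ over $W'$ and maps $a_j\colon A'\to A$ with $a_j(A'_v)\subset A_{\lambda_j(v)}$ for all $j$ and $v$.
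\end{lemma}

\begin{proof}
For a simplex $\tau$ of $W'$ put $F_\tau=\prod_jA_{\lambda_j(\tau)}$, and let
\[
M=\bigcup_\tau\tau\times F_\tau\subset W'\times A^N.
\]
Let $M_\tau$ be the part of $M$ over the open star of $\tau$. It deformation retracts onto a copy of $F_\tau$, and $M_\tau=\bigcap_{v\in\tau}M_v$. We use the gluing theorem: a map which respects two finite covers, and is $k$-connected on all of their intersections, is $k$-connected \cite[Section 6.7]{tD}. Applied to $M\to W'$, it shows that $M$ is simply connected. Since $H_2(W';\Z)=0$ and $H_1(M_\tau;\Z)=0$, the Mayer--Vietoris spectral sequence shows that $H_2(M;\Z)$ is generated by the images of the groups $H_2(M_\tau;\Z)$. These images coincide, because $W'$ is connected and the inclusions between the $F_\tau$ are onto on $\pi_2$. So every pair $(M,M_\tau)$ is $2$-connected.

Let $P$ be the contractible space of paths in $M$ that start at a base point, and let $P_\tau$ consist of the paths that end in $M_\tau$. Then $\pi_k(P_\tau)\cong\pi_{k+1}(M,M_\tau)$. So $P_\tau$ is simply connected, and its homotopy groups are finitely generated by Serre's theorem. For a face $\tau'$ of $\tau$ we have $\pi_2(P_{\tau'},P_\tau)\cong\pi_2(M_{\tau'},M_\tau)=0$. Thus $P$ has all the homotopical properties of a core. It remains to replace it by a finite complex of dimension at most $4$.

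We build a complex $B$ together with a map $f\colon B\to P$. Each cell gets a simplex of $W'$ as its label, and $B_\tau$ denotes the union of the cells whose label contains $\tau$. Going through the simplices by decreasing dimension, attach to $\bigcup_{\tau''\supsetneq\tau}B_{\tau''}$ finitely many cells of dimension at most $4$ with label $\tau$, and extend $f$, so that $f\colon B_\tau\to P_\tau$ becomes $4$-connected. By the gluing theorem, $B$ is $3$-connected.

Let $B'$ be the $3$-skeleton of $B$. It is $2$-connected, and $B'_\tau\to P_\tau$ is an isomorphism on $\pi_k$ for $k\le2$. Call a class in $\pi_3(B'_v)$ \emph{null} if $f$ sends it to zero in $\pi_3(P_v)$. The free abelian group $\pi_3(B')=H_3(B';\Z)$ is generated by the attaching maps of the $4$-cells of $B$, and each of these is a null class in some $B'_v$.

A null class $s$ in $B'_v$ can be moved along an edge $e=\{v,v'\}$. To do so, wedge a sphere $S^3$ with label $e$ onto $B'_e$, let $f$ be constant on it, and attach a $4$-cell with label $v$ along $[S^3]-s$. The map $f$ extends over this cell with values in $P_v$. The homotopy type of the whole complex is unchanged, and $s$ is now represented by a null class over $v'$. After finitely many such moves, all generators are represented by null classes over a single vertex $v_0$, and hence so is a basis of $\pi_3(B')$. Attach $4$-cells with label $v_0$ along this basis, and extend $f$ with values in $P_{v_0}$.

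The resulting complex $A'$ is simply connected and acyclic, hence contractible. The cells added to $B'$ do not affect $\pi_k(B'_\tau)$ for $k\le2$. Attaching all cells as simplicial mapping cones makes $A'$ a polyhedron, and so a core over $W'$. Let $a_j(x)$ be the $j$-th $A$-coordinate of the endpoint of $f(x)$.
\end{proof}

Write $H=\prod_{j\ge1}H_j$, allowing trivial factors. Give $H_j$ a bi-invariant Riemannian metric of diameter at most $\epsilon_j=2^{-j-10}$, and give $H$ the sum $d$ of these metrics.

We often use the following modification of a map $c$ defined on a polyhedron. If $\gamma$ is a path from a point $p$ to $c(o)$, we can change $c$ on an arbitrarily small conical neighborhood of $o$ so that it runs through $\gamma$ there and takes the value $p$ at $o$. We call this \emph{adding a whisker} along $\gamma$.

\begin{proposition}\label{prop:cores}
There are pointed contractible polyhedra $(C_n,o_n)$ of dimension at most $4$, with $C_0$ a point, and maps $\sigma_n\colon C_n\to H$ with $\sigma_n(o_n)=1$, such that the following hold for all $n\ge0$.
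\begin{enumerate}
\item[(i)] The set $\sigma_n(C_n)$ is $2^{-n}$-dense in $H$.
\item[(ii)] For each $x\in C_n$ there is a map $a\colon C_{n+1}\to C_n$ with $a(o_{n+1})=x$ and
\[
d\bigl(\sigma_n\circ a,\ \sigma_n(x)\sigma_{n+1}\bigr)\le2^{-n-2}.
\]
\item[(iii)] Any $x,x'\in C_n$ are joined by a path whose image under $\sigma_n$ has diameter at most $d(\sigma_n(x),\sigma_n(x'))+2^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The subgroup $H^{(n)}=H_1\times\dots\times H_n$ is $2$-connected, since $\pi_2$ of a Lie group vanishes. Choose successively triangulations $W_n$ of $H^{(n)}$ with mesh at most $\epsilon_n$ and with $1$ as a vertex. Take $W_{n+1}$ so fine that, for every vertex $w$ of $W_n$, the map $g\mapsto w\cdot\pr(g)$ has a simplicial approximation $\lambda_w\colon W_{n+1}\to W_n$. Note that $\lambda_w(1)=w$. Starting with a point, Lemma \ref{lem:core} gives cores $C_n$ over $W_n$ and maps $a_w\colon C_{n+1}\to C_n$ with $a_w(C_{n+1,v})\subset C_{n,\lambda_w(v)}$.

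Pick $o_n\in C_{n,1}$. A partition of unity subordinate to small neighborhoods of the sets $C_{n,v}$ gives a map $\sigma_n\colon C_n\to W_n$ which sends $C_{n,v}$ into the closed star of $v$. We can choose it so that $\sigma_n(o_n)=1$. This yields (i).

For (ii), let $x\in C_{n,w}$. Then $\sigma_n\circ a_w$ is within $4\epsilon_n$ of $\sigma_n(x)\sigma_{n+1}$. Add a whisker along a path in $C_{n,w}$ from $x$ to $a_w(o_{n+1})$.

For (iii), let $x\in C_{n,v}$ and $x'\in C_{n,v'}$. Choose an edge path from $v$ to $v'$ whose vertices $v_k$ are within $\epsilon_n$ of a shortest path in $H^{(n)}$. The sets $C_{n,v_k}$ are path-connected and consecutive ones intersect, so their union contains the required path.
\end{proof}

\section{Flexible homeomorphisms of balls}\label{sec:balls}

In this section, $Q$ denotes a polyhedron of dimension at most $4$ and $Q_0$ a finite subset of $Q$.

\begin{definition}
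A map $\psi\colon S\to S'$ of compact metric spaces is \emph{$\delta$-flexible} if the following holds for all $Q$ and $Q_0$. Whenever $\alpha\colon Q\to S$ and $\beta\colon Q\to S'$ satisfy $\beta=\psi\circ\alpha$ on $Q_0$, there is a map $c\colon Q\to S$ with
\[
c=\alpha\text{ on }Q_0,\qquad d(c,\alpha)<\delta,\qquad d(\psi\circ c,\beta)<\delta.
\]
\end{definition}

\begin{lemma}\label{lem:psi}
For every $\delta>0$ there is a $\delta$-flexible map $[0,1]^9\to[0,1]^9$.
\end{lemma}

\begin{proof}
Triangulate the cube finely. On the barycentric subdivision, let $f$ be the simplicial map to $[0,1]$ which is $0$ at the barycenters of simplices of dimension at most $4$ and $1$ at the other barycenters. Both $f^{-1}(0)$ and $f^{-1}(1)$ have dimension $4$. Every other point lies on a unique segment that joins these two sets within a simplex, and $f$ parametrizes this segment. By general position, $\alpha$ can be perturbed relative to $Q_0$ so that $\alpha(Q\setminus Q_0)$ misses both sets. Given $\beta\colon Q\to[0,1]$ with $\beta=f\circ\alpha$ on $Q_0$, slide $\alpha(q)$ along its segment to the level $\beta(q)$. The result is continuous, also at $Q_0$, because the displacement is at most the mesh times $|\beta(q)-f(\alpha(q))|$. So $f$ is as flexible as we wish.

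Take nine such functions $f_1,\dots,f_9$, each of mesh very small compared with the moduli of continuity of the previous ones. Adjusting $\alpha$ for one coordinate after the other shows that $(f_1,\dots,f_9)$ is $\delta$-flexible.
\end{proof}

From now on, $Y=\T^{18}$ with its flat metric.

\begin{lemma}\label{lem:ball}
Let $D\subset Y$ be a closed $18$-dimensional ball. For every $\delta>0$ there is a diffeomorphism of $Y$, supported in the interior of $D$, whose restriction $D\to D$ is $\delta$-flexible.
\end{lemma}

\begin{proof}
Identify $D$ with $B\times B$, where $B\subset\R^9$ is the closed unit ball. Let $\eta>0$ be small and $B'=(1-\eta)B$. Choose a smooth nonincreasing function $\chi$ on $[0,1]$ which equals $1-\eta$ on $[0,1-\eta]$ and vanishes near $1$. With $\mu=\chi(|x|)\chi(|y|)$, define $\Phi\colon B\times B\times B'\times B'\to D\times D$ by
\[
\Phi(x,y,\xi,\zeta)=\bigl((x,\ y+\mu(\xi-y)),\ (x+\mu(\zeta-x),\ y)\bigr).
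\]
Let $\psi\colon B\to B'$ be $\eta'$-flexible, with $\eta'$ small compared with the modulus of continuity of $\Phi$. Define $P,P'\colon D\to D$ by $(P,P')(x,y)=\Phi(x,y,\psi(x),\psi(y))$.

For fixed $x$ and $\xi$, the map $y\mapsto y+\mu(\xi-y)$ has Jacobian $(1-\mu)^8(1-\mu+\langle\nabla_y\mu,\xi-y\rangle)$. This is positive, since $\nabla_y\mu$ points inwards and vanishes unless $|y|\ge|\xi|$. The map is the identity near $\partial B$, so it is a diffeomorphism. Hence $P$, and likewise $P'$, is a homeomorphism that is the identity near $\partial D$. We show that $h=P'P^{-1}$ is $O(\eta)$-flexible.

On $(B')^4$, the map $\Phi$ is $O(\eta)$-close to the permutation of coordinates $((x,\xi),(\zeta,y))$. Moreover, every point $(x,y,\xi,\zeta)$ is joined to $(B')^4$ by a path whose $\Phi$-image has diameter $O(\eta)$. Indeed, move $x$ and $y$ radially into $B'$, so that $\mu$ increases from $\mu_0$ through values $\mu_s$. If $\mu_0>0$, let $\xi_s$ be the point of $B'$ nearest to $y+(\mu_0/\mu_s)(\xi-y)$, and define $\zeta_s$ in the same way. If $\mu_0=0$, first move $\xi$ and $\zeta$ to the points of $B'$ nearest to $y$ and $x$, which does not change $\Phi$.

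Let $\alpha,\beta\colon Q\to D$ satisfy $\beta=h\circ\alpha$ on $Q_0$. By the first observation there is a map $\gamma=(x,y,\xi,\zeta)\colon Q\to(B')^4$ such that $\Phi\circ\gamma$ is $O(\eta)$-close to $(\alpha,\beta)$. By the second, we can add whiskers, keeping this estimate, so that on $Q_0$ we have $(x,y)=P^{-1}\circ\alpha$, $\xi=\psi\circ x$ and $\zeta=\psi\circ y$. Flexibility of $\psi$, applied to $(x,\xi)$ and to $(y,\zeta)$, gives maps $\tilde x$ and $\tilde y$. Then $c=P\circ(\tilde x,\tilde y)$ is as required.

Finally, $h$ is isotopic to the identity with compact support in the interior of $D$, by the Alexander trick. In dimensions at least $5$, such a homeomorphism is a uniform limit of compactly supported diffeomorphisms \cite[Theorem 1 and Section 5]{Mueller}. A map close enough to a $\delta/2$-flexible one is $\delta$-flexible, since $\beta$ may be moved slightly near $Q_0$.
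\end{proof}

\begin{lemma}\label{lem:thin}
Let $F\le Y$ be finite, let $\eta>0$, and let $j_l\colon T_l\to Y$ be finitely many maps from contractible polyhedra of dimension at most $4$. There are closed $18$-dimensional balls $D_l\subset Y$ and maps $r_l\colon D_l\to T_l$ with the following properties.
\begin{enumerate}
\item[(a)] The balls $D_l+a$ with $a\in F$ are pairwise disjoint, $d(j_l(r_l(p)),p)<\eta$ for $p\in D_l$, and $r_l(\partial D_l)=T_l$.
\item[(b)] Every map $e\colon Q\to T_l$ is a uniform limit of maps $r_l\circ\alpha$, where the values $\alpha(q)\in r_l^{-1}(e(q))$ can be prescribed for $q\in Q_0$.
\item[(c)] Let $\Delta$ be a union of some of the balls $D_l+a$. Every map $Q\to Y$ that sends $Q_0$ to $Y\setminus\Delta$ can be moved off $\Delta$ by less than $\eta$, relative to $Q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb the $j_l$ so that they induce a piecewise linear embedding of $\bigsqcup_lT_l$ in $Y/F$, and take thin regular neighborhoods. These are contractible and have simply connected boundary, so they are balls by the $h$-cobordism theorem \cite{RS}. Lift them to $Y$. Each is the mapping cylinder, with short lines, of a map from its boundary onto $T_l$, and we let $r_l$ be the projection. This gives (a). The map $r_l$ has a section and path-connected fibers, so (b) follows by adding whiskers. For (c), move the map off the relevant copies of the $T_l$ by general position, and then push it outwards along the cylinder lines and an exterior collar.
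\end{proof}

\section{Distal factors of infinite dimension}\label{sec:distal}

For a map $u\colon Y\to H$ and $a\in Y$, put
\[
\varphi^u_a(y)=u(y+a)u(y)^{-1}.
\]
The graph of $u$ is invariant under $(y,z)\mapsto(y+a,\varphi^u_a(y)z)$. Our factor map will be a limit of reparametrized graphs.

\begin{definition}
Let $u\colon S\to H$ be a map on a space $S$. An \emph{$(n,\epsilon)$-patch} of $u$ at $p\in S$ is a map $c\colon C_n\to S$ with $c(o_n)=p$ and $d(u\circ c,u(p)\sigma_n)\le\epsilon$.

For a finite subgroup $F\le Y$ and a map $u\colon Y\to H$, the pair $(u,F)$ is \emph{$(n,\rho)$-rich} if
\begin{enumerate}
\item[(R1)] $u$ has at every point an $(n,2^{-n})$-patch whose image has diameter less than $\rho$;
\item[(R2)] for $a\in F$, the map $\varphi^u_a$ oscillates by at most $2^{-n}$ on sets of diameter at most $20\rho$.
\end{enumerate}
\end{definition}

Patches can be moved in two ways, by Proposition \ref{prop:cores}(ii) and by adding a whisker.
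\begin{enumerate}
\item[(P1)] At every point of the image of an $(n,\epsilon)$-patch there is an $(n+1,2\epsilon+2^{-n})$-patch inside this image.
\item[(P2)] Let $c$ be an $(n,\epsilon)$-patch at $p$, and let $\gamma$ be a path from $p'$ to $p$ on which $u$ oscillates by at most $\eta>0$. Then there is an $(n,\epsilon+2\eta)$-patch at $p'$ inside the union of the images of $\gamma$ and $c$.
\end{enumerate}

In the next proposition, all implied constants are absolute. We write $x\approx y$ for $d(x,y)=O(2^{-n})$, and we call a $(k,O(2^{-n}))$-patch a \emph{patch of order $k$}.

\begin{proposition}\label{prop:step}
Let $(u,F)$ be $(n,\rho)$-rich, let $F'\le Y$ contain $F$ with index $2$, and let $U_1,\dots,U_s\subset Y$ be nonempty open sets. There are a map $u'\colon Y\to H$, a number $0<\rho'\le\rho/2$, and a diffeomorphism $h$ of $Y$ commuting with $F$ such that the following hold.
\begin{enumerate}
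\item[(a)] The pair $(u',F')$ is $(n+3,\rho')$-rich.
\item[(b)] We have $d(h,\id)\le7\rho$ and $u'\approx u\circ h$.
\item[(c)] For $a\in F'\setminus F$, the image of every ball of radius $3\rho$ under $\varphi^{u'}_a$ is $O(2^{-n})$-dense in $H$.
\item[(d)] For each $l$ there are $p_l\in h^{-1}(U_l)$ and $y_l\in Y$ with the following property. Every $p$ with $d(p,y_l)\le14\rho'$ is joined to $p_l$ by a path of diameter at most $4\rho$ on which $u'$ oscillates by at most $d(u'(p),u'(p_l))+O(2^{-n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $b\in F'\setminus F$. In Steps 1--3 we reparametrize $u$ so that it shares its patches with its translate by $b$. In Step 4 we make these patches small and accurate. Whenever Lemma \ref{lem:ball} is used, $\delta$ is chosen small compared with the moduli of continuity of all maps fixed before.

If a homeomorphism $k$ commutes with $F$, then $\varphi^{u\circ k}_a=\varphi^u_a\circ k$ for $a\in F$. So if $d(k,\id)\le3\rho$ and $S\subset Y$ has diameter at most $10\rho$, then (R2) gives constants $z_a\in H$ with
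\begin{equation}\label{eq:star}
u(k(p+a))\approx z_a\,u(k(p))\qquad(p\in S,\ a\in F).
\end{equation}
In particular, $F$-translates of patches of $u\circ k$ in $S$ are again patches.

\emph{Step 1: small patches on a thin set.} Choose $\kappa<\rho/100$ such that $u$ oscillates by at most $2^{-n}$ on sets of diameter at most $20\kappa$. Apply Lemma \ref{lem:thin} for the group $F'$ to the patches from (R1) at the points of a finite $\kappa$-dense set, with a small $\eta\le\kappa$. This gives balls of diameter less than $\rho$, on each of which $u\approx z\,\sigma_n\circ r$ for a constant $z$. Let $\Delta$ be the union of their $F$-translates. It is $2\kappa$-dense and disjoint from $\Delta+b=\Delta-b$.

Choose a $\delta$-flexible diffeomorphism of each ball, and extend these to a diffeomorphism $k_1$ that commutes with $F$ and is supported in $\Delta$. Put $u_1=u\circ k_1$. Then $u_1$ has at every $p\in\Delta$ a patch of order $n+1$ which lies in $\Delta$ and has diameter less than $\kappa$. Indeed, by \eqref{eq:star} we may assume that $p$ lies in one of the original balls. Take the map $C_{n+1}\to C_n$ of Proposition \ref{prop:cores}(ii) at $r(k_1(p))$. Lift it approximately, by Lemma \ref{lem:thin}(b), to a map $\beta$ with $\beta(o_{n+1})=k_1(p)$. Now apply flexibility to $\beta$ and the constant map $\alpha=p$.

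\emph{Step 2: complexes that serve both translates.} We claim that every $p\in Y$ lies in the image of a map $j\colon T\to Y$ with the following properties. The polyhedron $T$ is contractible and of dimension at most $4$, its image has diameter less than $2\rho$, and both $u_1\circ j$ and $u_1\circ(j+b)$ have patches of order $n+2$ at every point of $T$.

By \eqref{eq:star}, the claims for $p$ and for $p+b$ are equivalent, so we may assume that $p+b\notin\Delta$. Take the patch of $u$ at $p+b$, move it off $\Delta$ by Lemma \ref{lem:thin}(c), and translate it by $-b$. This gives a map $c\colon C_n\to Y\setminus(\Delta+b)$ with $c(o_n)=p$ and
\[
u_1\circ(c+b)=u\circ(c+b)\approx u(p+b)\sigma_n.
\]
For $x\in C_n$, Lemma \ref{lem:thin}(c) gives a path of diameter less than $4\kappa$ from $c(x)$ to $\Delta$ which misses $\Delta+b$. Stop it at its first point in $\Delta$. Either it is then constant, or $u_1=u$ along it. By Step 1 and (P2), $u_1$ has a patch $c_x$ of order $n+1$ at $c(x)$ which misses $\Delta+b$ and has diameter less than $5\kappa$. On its image, $u_1(\cdot+b)=u(\cdot+b)$ oscillates by at most $2^{-n}$.

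Choose a finite subset of $C_n$ to which every point is joined by a path on which $u_1\circ c$ oscillates by at most $2^{-n}$. Form $T$ by wedging a copy of $(C_{n+1},o_{n+1})$ onto $C_n$ at each point $x$ of this subset, and define $j$ by $c$ and the maps $c_x$. The map $u_1\circ j$ has the required patches on the attached copies by (P1), and then on $C_n$ by (P2). The map $u_1\circ(j+b)$ has them on $C_n$ by (P1), and then on the attached copies by (P2). This proves the claim.

\emph{Step 3: joint patches.} Choose $\kappa'<\rho/100$ such that $u_1$ oscillates by at most $2^{-n}$ on sets of diameter at most $2\kappa'$. Apply Lemma \ref{lem:thin} for $F'$ to the maps from Step 2 through the points of a finite $\kappa'$-dense set, with a small $\eta\le\kappa'$. This gives balls of diameter less than $2\rho$ with $2\kappa'$-dense union. Let $k_2$ be $\delta$-flexible on each of them, commute with $F$, and be supported in their $F$-translates. Put $k=k_1k_2$ and $w=u\circ k$, so that $d(k,\id)\le3\rho$. On each of these balls $D$ we have, for suitable constants $z_a$,
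\[
w(p+a)\approx
\begin{cases}
z_a\,u_1\bigl(j(r(k_2(p)))\bigr),&a\in F,\\
z_a\,u_1\bigl(j(r(p))+b\bigr),&a\in F'\setminus F.
\end{cases}
\]

Call $c\colon C_{n+2}\to Y$ a \emph{joint patch} at $p$ if $c+a$ is a patch of $w$ at $p+a$ for every $a\in F'$. Let $p\in D$. By Step 2 and Lemma \ref{lem:thin}(b), there are maps $\alpha,\beta\colon C_{n+2}\to D$, based at $p$ and $k_2(p)$, such that $r\circ\alpha$ is a patch of $u_1\circ(j+b)$ and $r\circ\beta$ is a patch of $u_1\circ j$. Flexibility of $k_2$ turns them into a joint patch at $p$ inside $D$.

Any point outside the $F'$-translates of the balls is joined to their union by a segment of length at most $2\kappa'$ that avoids their interiors. On all $F'$-translates of this segment we have $w=u_1$. Adding a whisker, we obtain a joint patch of diameter less than $3\rho$ at every point of $Y$.

If we take $\alpha$ constant instead, we obtain a map $c$ into $D$ with $w\circ c\approx w(p)\sigma_{n+2}$ and $w\circ(c+a)\approx w(p+a)$ for $a\in F'\setminus F$. By Proposition \ref{prop:cores}(i), $\varphi^w_a(D)$ is then $O(2^{-n})$-dense. Every ball of radius $3\rho$ contains one of the balls $D$, so $w$ satisfies (c).

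\emph{Step 4: shrinking the joint patches.} Write $\sigma=\sigma_{n+2}$. Apply Lemma \ref{lem:thin} for $F'$ to joint patches at one point of each set $k^{-1}(U_l)$. Take $\eta<\rho/100$ so small that $w$ oscillates by at most $2^{-n}$ on sets of diameter at most $\eta$, and that the boundary of the resulting ball $D_l$ contains a point $p_l\in k^{-1}(U_l)$. Pick $y_l$ in the interior of $D_l$. Choose $\rho'\le\rho/2$ such that $D_l$ contains the closed $14\rho'$-ball around $y_l$, and such that $w$ oscillates by at most $2^{-n-6}$ on sets of diameter at most $20\rho'$.

Let $\Delta'=\bigcup_l(D_l+F')$. Take joint patches at the points of a finite $\rho'/4$-dense subset of $Y\setminus\Delta'$, move them off $\Delta'$, and apply Lemma \ref{lem:thin} to them with a much smaller $\eta$. Together with the $D_l$, we obtain finitely many balls of diameter less than $4\rho$ whose $F'$-translates are pairwise disjoint and have $\rho'/2$-dense union. On each of these balls $D$,
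\begin{equation}\label{eq:joint}
w(p+a)\approx z_a\,\sigma(r(p))\qquad(p\in D,\ a\in F').
\end{equation}
Let $k_3$ be $\delta$-flexible on each ball, commute with $F'$, and be supported in the $F'$-translates. Define an $F'$-invariant map $g\colon Y\to H$ by
\[
g(p+a)=\sigma(r(p))^{-1}\sigma(r(k_3(p)))\qquad(p\in D,\ a\in F')
\]
and by $g=1$ elsewhere. It is continuous because $k_3$ is the identity near each $\partial D$. We set
\[
u'=w\cdot g,\qquad h=k\circ k_3.
\]

By \eqref{eq:joint}, $u'(p+a)\approx z_a\sigma(r(k_3(p)))\approx w(k_3(p+a))$ for $p\in D$, which gives (b). Since $\varphi^{u'}_a=\varphi^w_a$ for $a\in F'$, we obtain (c), and also (R2) for $(n+3,\rho')$.

To check (R1), let $p\in D$, and let $e\colon C_{n+3}\to C_{n+2}$ be the map of Proposition \ref{prop:cores}(ii) at $r(k_3(p))$. Flexibility gives a map $c\colon C_{n+3}\to D$ based at $p$ such that $c$ is close to the constant $p$ and $r\circ k_3\circ c$ is close to $e$. Both errors tend to zero with $\delta$, uniformly in $p$. So for small $\delta$ the image of $c$ has diameter less than $\rho'/2$, and $u'\circ(c+a)$ is within $2^{-n-6}$ of
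\[
w(p+a)\,\sigma(r(p))^{-1}\,(\sigma\circ e).
\]
The latter map is within $2^{-n-4}$ of $u'(p+a)\sigma_{n+3}$. Note that the errors from the previous steps do not enter this estimate. Any point outside the translates of the balls is joined to them by a segment of length at most $\rho'/2$ on which $u'=w$. By (P2), we get patches at all points with error at most $2^{-n-4}+3\cdot2^{-n-6}<2^{-n-3}$. This proves (a).

In (d), both $p$ and $p_l$ lie in $D_l$, and $h(p_l)=k(p_l)\in U_l$. Let $\alpha$ be any path in $D_l$ from $p_l$ to $p$. Let $\beta$ be a path in $D_l$ from $k_3(p_l)$ to $k_3(p)$ which approximately lifts a path given by Proposition \ref{prop:cores}(iii). Since $u'\approx z_0\,\sigma\circ r\circ k_3$ on $D_l$, flexibility yields the required path.
\end{proof}

Choose $2$-adic units $\omega_1,\dots,\omega_{18}$ that are linearly independent over $\Q$, and embed $G=\Z[\frac12]/\Z$ in $Y$ by $t\mapsto(\omega_1t,\dots,\omega_{18}t)$. No nontrivial character of $Y$ vanishes on $G$, so $G$ is dense. Each coordinate projection is injective on $G$. Let $G_i\le G$ be the subgroup of order $2^i$. Call an action of $G$ on $K=\T^{18}$ \emph{admissible} if its restriction to each $G_i$ is smoothly conjugate to the action by translations. Admissible actions are free.

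\begin{proposition}\label{prop:limit}
There are a minimal $H$-extension $Z=Y\times H$ of the rotation flow $(Y,G)$, an admissible action on $K$, and a factor map $\pi\colon K\to Z$ with the following property.
\begin{enumerate}
\item[$(\dagger)$] For every nonempty open $U\subset K$ and every $\epsilon>0$, there is a connected open set $O\subset K$ which meets $U$, contains a fiber of $\pi$, and satisfies $\diam\pi(O)<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a countable base of nonempty open subsets of $K$. For $u_0=1$ and $\rho_0=1$, the pair $(u_0,G_0)$ is $(0,\rho_0)$-rich. Put $\Theta_0=\id\colon Y\to K$. Given a $(3i,\rho_i)$-rich pair $(u_i,G_i)$, apply Proposition \ref{prop:step} with $F'=G_{i+1}$ and with the $\Theta_i$-preimages of the first $i$ basic sets. This gives $u_{i+1}$, $\rho_{i+1}$ and $h_i$, and we put $\Theta_{i+1}=\Theta_i\circ h_i$.

Let $a\in G_i$ act on $K$ by $x\mapsto\Theta_j(\Theta_j^{-1}(x)+a)$. This does not depend on $j\ge i$ and defines an admissible action. By (b), the maps
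\[
\pi_i=(\Theta_i^{-1},\ u_i\circ\Theta_i^{-1})\colon K\to Y\times H
\]
converge uniformly to a map $\pi$. More precisely, the two coordinates of $\pi$ are within $14\rho_i$ and $O(8^{-i})$ of those of $\pi_i$. For $a\in G_i$, (b) and (R2) give $d(\varphi^{u_{i+1}}_a,\varphi^{u_i}_a)=O(8^{-i})$. So for every $a\in G$ the maps $\varphi_a^{u_i}$ converge uniformly to a map $\varphi_a$, and
\[
a(y,z)=(y+a,\varphi_a(y)z)
\]
defines an $H$-extension $Z$ of $(Y,G)$. Passing to the limit shows that $\pi$ is equivariant.

Let $U\times V$ and $U'\times V'$ be nonempty open subsets of $Z$. The cosets $G_{i+1}\setminus G_i$ become arbitrarily dense in $Y$. So for large $i$ there is an $a\in G_{i+1}\setminus G_i$ such that $U\cap(U'-a)$ contains a ball of radius $3\rho_i$. By (c), the image of this ball under $\varphi_a$ is $O(8^{-i})$-dense in $H$. Hence $a(U\times V)$ meets $U'\times V'$ if $i$ is large. Thus $Z$ is topologically transitive. It is also distal, so it is minimal, and $\pi$ is onto.

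For $(\dagger)$, we may assume that $U$ is the $l$-th basic set. Let $i$ be large and let $p_l,y_l$ be given by (d) at the $i$-th step. Then $x_l=\Theta_{i+1}(p_l)$ lies in $U$. Put $\zeta=(y_l,u_{i+1}(p_l))$. If $\pi(x)=\zeta$, then $p=\Theta_{i+1}^{-1}(x)$ satisfies
\[
d(p,y_l)\le14\rho_{i+1},\qquad d(u_{i+1}(p),u_{i+1}(p_l))=O(8^{-i}).
\]
By (d), $x$ is joined to $x_l$ by a path whose $\pi$-image has diameter $O(\rho_i+8^{-i})$. So we can take for $O$ the component containing $x_l$ of the preimage of the open $\epsilon/3$-ball around $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to make the action on $K$ minimal. Consider an admissible action and a factor map $\pi\colon K\to Z$ satisfying $(\dagger)$. Let $U\subset K$ be nonempty and open, $i\ge0$ and $\epsilon>0$. We claim that there are $j>i$ and a diffeomorphism $k$ commuting with $G_i$ such that $d(\pi\circ k^{-1},\pi)<\epsilon$ and every $G_j$-orbit meets $k^{-1}(U)$.

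Since $G$ acts freely on $Z$, we can choose $O$ as in $(\dagger)$ such that the sets $aO$ with $a\in G_i$ are pairwise disjoint and have $\pi$-images of diameter less than $\epsilon$. As $O$ contains a fiber, it contains the preimage $O'$ of a closed set with nonempty interior. Every orbit in the infinite minimal flow $Z$ visits this interior infinitely often. By compactness, there is a $j>i$ such that every $G_j$-orbit in $K$ has at least $19$ points in $O'$.

In coordinates in which $G_j$ acts by translations, consider the cubical grid of mesh $1/q$ for a large odd $q$. Each coordinate of a nonzero element of $G$ has even order. So two points of one orbit never both lie on walls perpendicular to the same axis, and at most $18$ points of an orbit lie on walls. Hence every $G_j$-orbit enters an open cube that meets $O'$. For large $q$ these cubes lie in $O$. By compactness, we may shrink them to disjoint closed cubes that still meet every $G_j$-orbit. As $O$ is connected, a diffeomorphism with compact support in $O$ moves all of them into $U\cap O$. Its $G_i$-equivariant extension is the required $k$.

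Conjugate the action by $k$ and replace $\pi$ by $\pi\circ k^{-1}$. This preserves admissibility and $(\dagger)$, does not change the action of $G_i$, and makes every $G_j$-orbit meet $U$. Repeat this for a countable base of sets $U$ and a summable sequence of numbers $\epsilon$, each time taking the previous $j$ as the new $i$. The action of each element of $G$ is eventually constant, so the limit action is admissible, and all of its orbits are dense. The factor maps converge uniformly to an equivariant map to $Z$, which is onto because $Z$ is minimal.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
For a compact connected Lie group $H$, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] For some $m$, a minimal flow on a closed connected $m$-manifold has as a factor an $H$-extension of a rotation flow on $\T^m$.
\item[(b)] $H$ is semisimple.
\end{enumerate}
\end{corollary}

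\begin{proof}
If $H$ is semisimple, apply Theorem B to its universal cover and divide by the kernel of the covering. Otherwise $H$ has a circle as a quotient. Then (a) would give a factor that is a minimal circle tower of dimension $m+1$, contradicting Theorem \ref{thm:tower}.
\end{proof}

\begin{remark}
Even for minimal homeomorphisms of manifolds, a dimension inequality requires some hypothesis on the factor. Let $\Gamma\le\mathrm{PSL}_2(\mathbb C)$ be the fundamental group of a closed hyperbolic $3$-manifold which fibers over the circle and contains no immersed closed totally geodesic surface. Such manifolds exist by \cite[Chapters 5 and 9]{MR} and \cite{Agol}. By Ratner's orbit closure theorem \cite{Ratner}, a unipotent one-parameter subgroup fixing $\infty\in S^2$ acts minimally on $\Gamma\backslash\mathrm{PSL}_2(\mathbb C)$. Since this flow is mixing, its time-one map is minimal too. Let $\kappa\colon S^1\to S^2$ be the $\Gamma$-equivariant Peano curve of Cannon and Thurston \cite{CT}. The time-one map lifts, by right multiplication in $g$, to the closed $5$-manifold
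\[
\Gamma\backslash\{(g,\theta)\in\mathrm{PSL}_2(\mathbb C)\times S^1: g\infty=\kappa(\theta)\}.
\]
The one-point fibers of $\kappa$ are dense in $S^1$, so the lift is minimal as well. Thus a minimal homeomorphism of a $5$-manifold can have a minimal diffeomorphism of a $6$-manifold as a factor.
\end{remark}

\begin{remark}\label{rem:open}
The dimension $18$ comes from general position, and we have not tried to lower it. The local finiteness of the acting group is used in an essential way, since each step of the construction has to respect only finitely many symmetries. For a single homeomorphism, Theorem A covers all pro-nilfactors and all towers of abelian group extensions. Whether a distal factor with nonabelian structure groups can have larger dimension than the manifold remains open in that case.
\end{remark}

\end{document}
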